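\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Linear growth and completeness: a short proof]{Linear growth of Lie groups and completeness of their left-invariant metrics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C22; Secondary 22E15, 53C30, 53C50}

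\begin{abstract}
Elshafei, Ferreira, S\'anchez and Zeghib proved that the adjoint representation grows at most linearly for compact groups, 2-step nilpotent groups, certain semidirect products $K\ltimes_\rho\R^n$, and their subgroups and direct products. They deduced that all left-invariant semi-Riemannian metrics on these groups are complete. We give a short, elementary proof of their theorem. In each of these groups, $\Ad$ is a $2\times2$ block triangular matrix with bounded diagonal blocks, and linear growth follows by multiplying such matrices. Completeness then comes from one differential inequality along a geodesic. As a complement, we show that every group of linear growth has this block form.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Homogeneity makes a Riemannian metric geodesically complete, but it does not do so for an indefinite one, even on a Lie group \cite{Guediri,BM}. It is therefore natural to look for Lie groups $G$ on which no left-invariant metric is incomplete. Elshafei, Ferreira, S\'anchez and Zeghib \cite{EFSZ} found a sufficient condition, the (at most) \emph{linear growth} of $\Vert\Ad_p\Vert$ in terms of the distance from $1$ to $p$, and verified it for a list of groups which included all the earlier examples.

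Our purpose is to simplify the proof of their theorem. Let $G_0$ be the identity component of $G$ and $\g$ its Lie algebra. We call $G$ \emph{2-step bounded} if $\g$ has an ideal $\fa$ such that $G_0$ acts boundedly on both $\fa$ and $\g/\fa$. The proof has three steps:
\begin{enumerate}
\item On a group of linear growth, the left-invariant semi-Riemannian metrics are complete (Proposition \ref{p:complete}).
\item A 2-step bounded group has linear growth (Proposition \ref{p:growth}).
\item The groups in the list are 2-step bounded (Proposition \ref{p:list}).
\end{enumerate}
We now comment on these steps and on their relation to earlier work.

\subsection{From linear growth to completeness}
Right-invariant vector fields are Killing, so they give first integrals of the geodesic flow. This conservation law goes back to Euler and Arnold \cite{Arnold}, and Marsden \cite{Marsden} used it to prove completeness in the compact case. In \cite[\S\S2--4]{EFSZ} the first integrals are assembled into a Riemannian \emph{Clairaut metric}. That metric is compared with a Wick rotated one by an eigenvalue estimate, and its completeness is deduced from a general comparison result. Step (1) rests on the same mechanism, but omits these constructions: the conservation law directly gives $\dot\ell\le \mathrm{const}\cdot(1+\ell)$ for the Riemannian length $\ell$ of a geodesic arc.

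\subsection{One estimate for the whole list}
The result to be proved is \cite[Th.~1.1]{EFSZ}.

\begin{theorem}[Elshafei--Ferreira--S\'anchez--Zeghib]\label{main}
Let $G$ be one of the following:
\begin{itemize}
\item[(i)] a compact Lie group;
\item[(ii)] an abelian or 2-step nilpotent Lie group;
\item[(iii)] a group $K\ltimes_\rho\R^n$, where $K$ is a compact Lie group times an abelian one and $\rho(K)$ has compact closure in $\GL(n,\R)$;
\item[(iv)] a group obtained from these by taking Lie subgroups and finite direct products.
\end{itemize}
Then $G$ has linear growth, and all its left-invariant semi-Riemannian metrics are geodesically complete.
\end{theorem}

The groups need not be connected, and the subgroups need not be closed. Before \cite{EFSZ}, completeness had been proved by Marsden \cite{Marsden} in case (i), by Guediri \cite{Guediri} in case (ii), and by Bromberg and Medina \cite{BM} for the motion group of the Euclidean plane.

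The main simplification is in the proof of linear growth. In \cite[\S5]{EFSZ} each class has its own argument, and the work lies in bounding the distance from below. For (ii) this is done with a Riemannian submersion and the Euler--Arnold equation, which produce minimizing geodesics. For (iii) it is done by constructing a metric which is left-invariant for both the semidirect and the direct product. Here we do not study the distance of any particular group. Step (2) is a single matrix computation, and step (3) consists of naming the ideal $\fa$.

The ideas behind step (2) are familiar elsewhere. The estimate is the usual proof that a 1-cocycle of an isometric representation is dominated by word length, see \cite[\S2.1]{CTV}. Invariant flags with bounded action on the successive quotients occur in the theory of distal linear groups of Conze and Guivarc'h \cite{CG}, and Fried \cite{Fried} used distal holonomy to prove completeness of certain connections on closed manifolds. We use no result from these papers. Our contribution is the observation that a flag of length two accounts for all of Theorem \ref{main}.

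\subsection{The converse and prospects}
Section \ref{s4}, which is not needed for Theorem \ref{main}, shows that nothing is lost by this approach: every group of linear growth is 2-step bounded. This describes algebraically the class of groups considered in question (a) of \cite[\S1.4]{EFSZ}. It also shows that the weaker ``primary'' bounds on $\Ad$ in question (b) give no further groups. Question (c) then asks for a group which is not 2-step bounded and has all its left-invariant metrics complete. We do not address it.

\section{Linear growth and completeness}\label{s2}

\subsection{The notion}
We write $p.u$ and $u.p$ for the left and right translates of $u\in\g=T_1G$ by $p\in G$. Fix any Euclidean norm $\Vert\cdot\Vert$ on $\g$; operator norms are denoted in the same way. Left translations extend it to a Riemannian metric on $G_0$. Let $d$ be the distance of this metric and put $r(p)=d(1,p)$. By left invariance $d(p,q)=r(p^{-1}q)$, and in particular $r(p^{-1})=r(p)$. A homogeneous Riemannian metric is complete, so the balls $\{r\le R\}$ are compact by the Hopf--Rinow theorem.

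\begin{definition}\label{d:growth}
$G$ has \emph{linear growth} if there is $a>0$ such that
\begin{equation}\label{e:growth}
\Vert\Ad_p\Vert\le a\,(1+r(p))\qquad\text{for all }p\in G_0 .
\end{equation}
\end{definition}

Applying \eqref{e:growth} to both $p$ and $p^{-1}$ gives
\[
\frac{\Vert u\Vert}{a\,(1+r(p))}\le\Vert\Ad_pu\Vert\le a\,(1+r(p))\,\Vert u\Vert\qquad\text{for all }u\in\g .
\]
So this is the notion of \cite[Def.~4.2]{EFSZ}, which also concerns only the identity component.

\subsection{Proof of completeness}

\begin{proposition}\label{p:complete}
If $G$ has linear growth, then any left-invariant semi-Riemannian metric $g$ on $G$ is complete.
\end{proposition}

\begin{proof}
Let $\gamma:[0,T)\to G$ be a geodesic with $T<\infty$. We must extend it beyond $T$. After a left translation, $\gamma(0)=1$. Write $\dot\gamma(t)=\gamma(t).x(t)$ with $x(t)\in\g$.

For $u\in\g$, the field $Y(p)=u.p$ is Killing, since its flow consists of left translations. Hence $g(\dot\gamma,Y)$ has derivative $g(\dot\gamma,\nabla_{\dot\gamma}Y)=0$, that is,
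\[
g(\dot\gamma(t),u.\gamma(t))=g_1(x(0),u)\qquad\text{for all } t \text{ and } u.
\]
Given $t$ and $v\in\g$, take $u=\Ad_{\gamma(t)}v$. Then $u.\gamma(t)=\gamma(t).v$, and we get
\[
g_1(x(t),v)=g_1(x(0),\Ad_{\gamma(t)}v).
\]
As $g_1$ is non-degenerate, there is a constant $c>0$, independent of $t$, with
\begin{equation}\label{e:speed}
\Vert x(t)\Vert\le c\,\Vert\Ad_{\gamma(t)}\Vert .
\end{equation}
The length $\ell(t)=\int_0^t\Vert x(s)\Vert\,ds$ is at least $r(\gamma(t))$. So \eqref{e:speed} and \eqref{e:growth} give
\[
\dot\ell=\Vert x\Vert\le ca\,(1+\ell),\qquad\text{whence}\qquad 1+\ell\le \e^{caT}.
\]
Thus $r(\gamma(t))$ and $\Vert x(t)\Vert$ are bounded on $[0,T)$, and $\dot\gamma$ stays in a compact subset of $TG$. Being an integral curve of the geodesic vector field, it extends beyond $T$.
\end{proof}

\begin{remark}
The completeness of the Clairaut metrics, also proved in \cite{EFSZ}, follows in the same way. Let $G$ be connected and of linear growth, let $(e_i)$ be a basis of $\g$, and put $h_p=\sum_i g(\,\cdot\,,e_i.p)^2$. Along an $h$-geodesic $\gamma$ starting at $1$, the linear forms $\mu_t(u)=g(\dot\gamma(t),u.\gamma(t))$ are uniformly bounded, because $\sum_i\mu_t(e_i)^2$ is constant. Since $g_1(x(t),v)=\mu_t(\Ad_{\gamma(t)}v)$, inequality \eqref{e:speed} still holds. So $\gamma$ extends for all time, and $h$ is complete by the Hopf--Rinow theorem.
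\end{remark}

\section{Linear growth of the groups in Theorem \ref{main}}\label{s3}

\subsection{2-step bounded groups}
A finite-dimensional representation is \emph{bounded} if its image is a bounded set of operators. This does not depend on the choice of a norm.

\begin{definition}\label{d:bounded}
$G$ is \emph{2-step bounded} if there is an $\Ad(G_0)$-invariant subspace $\fa\subset\g$ such that the induced representations of $G_0$ on $\fa$ and on $\g/\fa$ are bounded.
\end{definition}

\begin{proposition}\label{p:growth}
A 2-step bounded Lie group has linear growth.
\end{proposition}

\begin{proof}
With respect to $\g=\fa\oplus\fa^\perp$ we have, for some constant $C$ and all $p\in G_0$,
\[
\Ad_p=\begin{pmatrix}A_p&B_p\\0&D_p\end{pmatrix},\qquad \Vert A_p\Vert\le C,\quad\Vert D_p\Vert\le C .
\]
Multiplying matrices gives $A_{pq}=A_pA_q$, $D_{pq}=D_pD_q$ and $B_{pq}=A_pB_q+B_pD_q$. By induction,
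\begin{equation}\label{e:product}
B_{p_1\cdots p_m}=\sum_{i=1}^m A_{p_1\cdots p_{i-1}}\,B_{p_i}\,D_{p_{i+1}\cdots p_m}.
\end{equation}
Let $M$ be the maximum of $\Vert B_q\Vert$ on the compact ball $\{r\le1\}$.

Given $p\in G_0$, let $m$ be the integer with $r(p)<m\le 1+r(p)$. Join $1$ to $p$ by a curve of length less than $m$, and cut it into $m$ arcs of length at most $1$, with endpoints $1=q_0,q_1,\dots,q_m=p$. The elements $p_i=q_{i-1}^{-1}q_i$ satisfy $r(p_i)\le1$ and $p=p_1\cdots p_m$. Each term of \eqref{e:product} then has norm at most $C^2M$, so
\[
\Vert\Ad_p\Vert\le 2C+\Vert B_p\Vert\le 2C+C^2M\,(1+r(p)).\qedhere
\]
\end{proof}

\subsection{The list}

\begin{proposition}\label{p:list}
All the groups in Theorem \ref{main} are 2-step bounded.
\end{proposition}

\begin{proof}
(i) Take $\fa=0$. The set $\Ad(G)$ is compact.

(ii) Take $\fa=[\g,\g]$. Every $\ad_x$ vanishes on $\fa$ and maps $\g$ into $\fa$. So the connected group $G_0$ acts trivially on $\fa$ and on $\g/\fa$.

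(iii) Take $\fa=\R^n$, so that $\g/\fa$ is the Lie algebra of $K$. An element $(k,v)$ acts on $\fa$ by $\rho(k)$ and on $\g/\fa$ by $\Ad^K_k$. The first action is bounded by hypothesis. The second is bounded because the abelian factor of $K$ acts trivially and the other factor is compact.

(iv) Suppose that $\fa$ and $\fa'$ satisfy Definition \ref{d:bounded} for $G$ and $G'$. Then $\fa\oplus\fa'$ does so for $G\times G'$. For a Lie subgroup $H\subset G$ with Lie algebra $\h$, take $\h\cap\fa$. Indeed, $H_0\subset G_0$, and the representations of $H_0$ on $\h\cap\fa$ and $\h/(\h\cap\fa)$ embed in its representations on $\fa$ and $\g/\fa$, respectively.
\end{proof}

Propositions \ref{p:list}, \ref{p:growth} and \ref{p:complete}, applied in this order, prove Theorem \ref{main}.

\section{Complement: the converse}\label{s4}

\subsection{At least quadratic growth}
We will use the following classical fact \cite[Lem.~7.5]{Milnor}: a connected Lie group with a bi-invariant Riemannian metric is isomorphic to the direct product of a compact group and some $\R^k$.

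\begin{proposition}\label{p:converse}
If $G$ is not 2-step bounded, then there are $x,y\in\g$ and $c>0$ such that $\Vert\Ad_{\exp(tx)\exp(ty)}\Vert\ge c\,t^2$ for all large $t$.
\end{proposition}

\begin{proof}
Assume that there are no such $x,y,c$. We will construct $\fa$.

For $x\in\g$, let $\ad_x=S_x+N_x$ be the Jordan decomposition into commuting semisimple and nilpotent parts. The eigenvalues of $\ad_x$ are purely imaginary, since otherwise one of $\Ad_{\exp(\pm tx)}=\e^{\pm t\,\ad_x}$ would grow exponentially. So $\e^{tS_x}$ is bounded for $t\in\R$. Our assumption then forces the polynomial
\[
\e^{tN_x}\e^{tN_y}=\e^{-tS_x}\,\Ad_{\exp(tx)\exp(ty)}\,\e^{-tS_y}
\]
to have degree at most one in $t$. Hence $\frac12N_x^2+N_xN_y+\frac12N_y^2=0$. Taking $y=0$ gives $N_x^2=0$ for all $x$, and therefore $N_xN_y=0$ for all $x,y$.

Put $\fa=\sum_{y\in\g}N_y(\g)$. This subspace is $\Ad$-invariant, because $\Ad_pN_y\Ad_p^{-1}=N_{\Ad_py}$ by uniqueness of the Jordan decomposition. Every $N_x$ vanishes on $\fa$ and maps $\g$ into $\fa$. So $\ad_x$ and $S_x$ induce the same operator on $W=\fa\oplus(\g/\fa)$.

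Let $L$ be the image of $G_0$ in $\GL(W)$, a connected Lie subgroup. We have just seen that every element of its Lie algebra is semisimple with purely imaginary eigenvalues. Thus the one-parameter subgroups of $L$ are bounded. Moreover, the invariant form $-\tr(XY)$ is positive definite on this Lie algebra, so $L$ has a bi-invariant Riemannian metric. By the fact quoted above, $L$ is the product of a compact group and finitely many one-parameter subgroups. Therefore $L$ is bounded, and $G$ is 2-step bounded.
\end{proof}

\subsection{Characterization of linear growth}

\begin{corollary}\label{c:equivalence}
Each of the following properties of a Lie group $G$ implies the other two:
\begin{enumerate}
\item $G$ is 2-step bounded;
\item $G$ has linear growth;
\item $\Vert\Ad_p\Vert\le\varphi(r(p))$ on $G_0$, for some continuous $\varphi:[0,\infty)\to(0,\infty)$ with $\int_0^\infty ds/\varphi(s)=\infty$.
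\end{enumerate}
\end{corollary}

\begin{proof}
Proposition \ref{p:growth} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. Suppose that (3) holds and (1) fails, and let $p(t)=\exp(tx)\exp(ty)$ be as in Proposition \ref{p:converse}. Since $r(p(t))\le t\,(\Vert x\Vert+\Vert y\Vert)$, there is $c'>0$ such that
\[
\varphi(r(p(t)))\ge c\,t^2\ge c'\,r(p(t))^2\qquad\text{for all large }t.
\]
The continuous function $r(p(t))$ tends to infinity, because $\Ad$ is bounded on balls. Hence $\varphi(s)\ge c's^2$ for all large $s$, and the integral in (3) converges, a contradiction.
\end{proof}

\end{document}
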